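\documentclass{article}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsfonts}

\newcommand{\R}{\mathbb{R}}
\newcommand{\head}[1]{\medskip\noindent\textbf{\underline{#1}}}

\title{A Lower Bound for Fejes T\'oth's Dual Plank Problem in the Square}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
We prove that at least $(1+1/\sqrt3-o(1))n$ axis-parallel unit squares are needed in order to meet every line that meets an axis-parallel square of side $n$. The coefficient $1.577\ldots$ replaces the coefficient $4/3$, known since the 1980s. In particular, the lower bound $3n/2$, which B\'ar\'any and F\"uredi conjectured for lines in four directions and which is false in that form, holds for large $n$ when all directions are admitted. We do not determine the exact asymptotics.
\end{abstract}

\section{Introduction}

\noindent
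Let $Q=[-\frac12,\frac12]^2$. A \emph{line cover} of a convex body $K\subset\R^2$ is a finite family of translates of $Q$, such that every line meeting $K$ meets a member of the family. The least cardinality of a line cover will be denoted by $\tau(K)$, and we put $\tau(n)=\tau(nQ)$. It is often required that the small squares lie inside $nQ$. We impose no such condition, so our lower bound applies to both versions. We write $\tau'(n)$ for the least number of unit squares inside $nQ$ that suffice for the lines parallel to a side or a diagonal of $Q$.

The problem of estimating $\tau(n)$ was posed by L. Fejes T\'oth [FT] in 1974, as a dual of Tarski's plank problem. Squares placed along the two diagonals give $\tau(n)\leqslant 2n$, and he conjectured that this is optimal up to an additive constant. Valtr [V] disproved the conjecture by showing that
\begin{equation}
\tau(n)<1.994\,n
\end{equation}
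for large $n$. As for lower bounds, B\'ar\'any and F\"uredi [BF] conjectured that four directions already force $3n/2$ squares, that is,
\begin{equation}\label{bf}
\tau'(n)=\tfrac32n+O(1).
\end{equation}
This is false as well, since Kern and Wanka [KW] proved that
\begin{equation}\label{kw}
\tau'(n)=\tfrac43n+O(1).
\end{equation}
To our knowledge, the lower bound contained in \eqref{kw} (see [BF], [KW]) has remained the best one for line covers. In particular, it was not known whether they need $3n/2$ squares, or even whether the remaining directions affect the leading term. We refer to [RS] and [DJP] for related problems.

Both questions are answered in section 3.2, where we prove that
\begin{equation}\label{main}
\liminf_{n\to\infty}\frac{\tau(n)}{n}\geqslant 1+\frac1{\sqrt3}=1.577\ldots
\end{equation}
The proof rescales a sequence of line covers and passes to a limit measure $\mu$. The obvious property of $\mu$ is that its projections have density at least $1$. As we show in section 4.1, this cannot give more than $4/3$. The additional information, obtained in section 3.1, is that squares which are far apart cannot share a family of lines efficiently. Almost every line either carries density at least $2$, or receives density at least $1$ from a single point. Points of the latter kind lie on rectifiable curves, and a piece of a curve works without waste in at most two of the four directions.

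\section{Auxiliary lemmata}

\noindent
We use the coordinates $u=(x+y)/2$, $v=(x-y)/2$, in which $Q$ is given by $|u|+|v|\leqslant\frac12$. For $|t|<1$ put
\[f_t=u+tv,\qquad g_t=v+tu.\]
Each of these functionals maps $Q$ onto $[-\frac12,\frac12]$. The line $\{f_t=a\}$ is identified with the point $\ell=(a,t)$ of $\R\times(-1,1)$, and ``almost every line'' refers to $da\,dt$. For $p=(u,v)$ we write
\[\ell(p,t)=(f_t(p),t),\qquad L_p(a,t)=a-u-tv,\qquad \xi_p=\nabla L_p=(1,-v).\]
Thus $\ell$ meets $p+\frac1nQ$ if and only if $|L_p(\ell)|\leqslant\frac1{2n}$.

Let $\mu$ be a finite Borel measure on $\R^2$. Consider the image of $\mu\times dt$ under $(p,t)\mapsto\ell(p,t)$, and let $Z$ be a Borel null set of lines carrying its singular part. The disintegration theorem ([AFP], chapter 2) provides, for almost every $\ell$, a finite measure $\mu_\ell$ carried by $\ell$, such that
\[\iint_{\ell(p,t)\notin Z}\psi(p,t)\,d\mu(p)\,dt=\iiint\psi(p,t)\,d\mu_{(a,t)}(p)\,da\,dt\]
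for all Borel $\psi\geqslant0$. We call the $\mu_\ell$ the \emph{slices} of $\mu$. Slicing commutes with restriction to a Borel set, and
\begin{equation}\label{slice}
\int\mu_{(a,t)}\,da\leqslant\mu\quad\text{for almost every }t.
\end{equation}

Slices can be read off from convex functions. Let $\kappa\geqslant0$ be a Borel function such that $\kappa(p)|\xi_p|^2$ is bounded and the convex function
\[\phi(\ell)=\frac12\int\kappa(p)|L_p(\ell)|\,d\mu(p)\]
is finite. The distributional Hessian of $\frac12|L_p|$ is $\xi_p\xi_p^T$ times the image of $dt$ under $t\mapsto\ell(p,t)$. Hence the absolutely continuous part of the Hessian of $\phi$ has density
\begin{equation}\label{hess}
\int\kappa(p)\,\xi_p\xi_p^T\,d\mu_\ell(p).
\end{equation}
By Aleksandrov's theorem ([EG], section 6.4), at almost every $\ell$ the function $\phi$ has a second order Taylor expansion whose Hessian is this density.

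The first lemma is the planar case of radial isotropic position [Bar], [Fo].

\head{Lemma 2.1} \textit{Let $\sigma$ be a Borel measure on the unit circle, of total mass less than $2$, with $\sigma(\{\xi,-\xi\})<1$ for all $\xi$. Then there is an invertible rational matrix $A$ such that both eigenvalues of
\[\int\frac{(A\xi)(A\xi)^T}{|A\xi|^2}\,d\sigma(\xi)\]
are less than $1$.}

\head{Proof:} Adding a multiple of arc length to $\sigma$ only increases the matrix. So we may assume that the total mass $T<2$ exceeds $2\max_\xi\sigma(\{\xi,-\xi\})$. By compactness there are $m<T/2$ and $0<\delta<1$ such that $\sigma\{|\langle\xi,e\rangle|<\delta\}\leqslant m$ for every unit vector $e$.

If $A\in SL_2(\R)$ has operator norm $s$, then $|A\xi|\geqslant\max(s|\langle\xi,e\rangle|,1/s)$ for a suitable unit vector $e$. Therefore
\[\int\log|A\xi|\,d\sigma\geqslant(T-2m)\log s+T\log\delta,\]
and the left side attains a minimum on $SL_2(\R)$. At a minimizer, differentiate along $e^{\varepsilon B}A$, where $B$ is symmetric and traceless. We find that the matrix in the statement is scalar, so it equals $\frac T2I$. A nearby rational $A$ has the required property.$\square$

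\medskip
Next comes a local form of Bang's sign-changing argument [Ban]. The idea of applying it in a Euclidean structure adapted to the planks is due to Ball [Bal].

\head{Lemma 2.2} \textit{Let $L_1,\dotsc,L_N,\beta$ be affine functions on $\R^2$, let $c_1,\dotsc,c_N\geqslant0$ and $\theta,r>0$, and put
\[F(w)=\frac12\sum_{j=1}^Nc_j|L_j(w)|+\beta(w)-\frac\theta2|w|^2.\]
Assume that $F(w)\leqslant F(w_0)$ whenever $|w-w_0|\leqslant r$. If $c_i|\nabla L_i|\leqslant\theta r$, then
\[|L_i(w_0)|\geqslant\frac{c_i|\nabla L_i|^2}{2\theta}.\]}

\head{Proof:} We may assume $c_i>0$. Choose signs $s_j$ with $s_jL_j(w_0)=|L_j(w_0)|$, and let $G$ be obtained from $F$ by replacing each $|L_j|$ with $s_jL_j$. Then $G\leqslant F$, with equality at $w_0$. So $w_0$ is a local maximum of the quadratic function $G$, and $G(w_0+h)=F(w_0)-\frac\theta2|h|^2$. Changing the sign $s_i$ shows that $F\geqslant G-c_is_iL_i$. For $h=-c_is_i\nabla L_i/\theta$ we obtain
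\[0\geqslant F(w_0+h)-F(w_0)\geqslant\frac{c_i^2|\nabla L_i|^2}{2\theta}-c_i|L_i(w_0)|.\square\]

The remaining two lemmata adapt the proof of the Besicovitch--Federer projection theorem ([M], chapters 15 and 18). The first is a variant of the density theorem of Mickle and Rad\'o which is used there.

\head{Lemma 2.3} \textit{Let $\rho_1,\rho_2,\dotsc$ be finite Borel measures on $\R$, and let $d_j$ be the density of the absolutely continuous part of $\rho_j$. Put
\[D(t)=\limsup_{j\to\infty,\ \varepsilon\to0}\frac{\rho_j([t-\varepsilon,t+\varepsilon])}{\varepsilon},\]
where $j$ and $\varepsilon$ vary independently. Then $D(t)=0$ for almost every $t$ such that $d_j(t)\to0$ and $D(t)<\infty$.}

\head{Proof:} Suppose that the conclusion fails. Using Egorov's theorem, we find a constant $C$ and a compact set $F$ of positive measure with the following properties: $D>0$ on $F$; $d_j\to0$ uniformly on $F$; the singular parts of all $\rho_j$ vanish on $F$; and
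\[\rho_j([t-\varepsilon,t+\varepsilon])\leqslant C\varepsilon\qquad(t\in F,\ j\geqslant C,\ \varepsilon\leqslant1/C).\]
Let $t\in F$ be a density point of $F$. If $\varepsilon$ is small, every component $I$ of $\R\setminus F$ that meets $[t-\varepsilon,t+\varepsilon]$ lies in $[t-2\varepsilon,t+2\varepsilon]$. Its endpoints belong to $F$, so $\rho_j(I)\leqslant C|I|$ for $j\geqslant C$. It follows that
\[\rho_j([t-\varepsilon,t+\varepsilon])\leqslant2\varepsilon\sup_Fd_j+C\,\bigl|[t-2\varepsilon,t+2\varepsilon]\setminus F\bigr|.\]
Thus $D(t)=0$, contrary to the choice of $F$.$\square$

\medskip
By a Lipschitz curve we mean a Lipschitz image of $\R$. Rectifiability results for measures with atomic slices, close to the next lemma, were proved by Tasso [T]. We give a direct proof of the statement we need.

\head{Lemma 2.4} \textit{Let $\nu$ be a finite Borel measure on $\R^2$ which vanishes on every Lipschitz curve. Then $\nu_\ell$ has no atoms, for almost every $\ell$.}

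\head{Proof:} We may assume that $\nu$ has bounded support. For $p=(u,v)$ consider the truncated cones
\[X_t(p,\varepsilon,r)=\bigl\{p'=(u',v'):\ 0<|v'-v|\leqslant r,\ |f_t(p'-p)|\leqslant\varepsilon|v'-v|\bigr\}.\]
Call $p$ \emph{$t$-sparse} if $\nu(X_t(p,\varepsilon,r))/(\varepsilon r)\to0$ as $(\varepsilon,r)\to(0,0)$. This is a Borel condition on $(p,t)$.

\medskip\noindent
\underline{Step 1}: \emph{for almost every $(a,t)$, the slice $\nu_{(a,t)}$ is carried by $t$-sparse points.}

For a half-open interval $J$ with rational endpoints, put
\[\phi_J(\ell)=\frac12\int_{v'\in J}|L_{p'}(\ell)|\,d\nu(p').\]
Let $\mathcal R$ be a Borel set containing almost every line, such that at each $(a,t)\in\mathcal R$ all the $\phi_J$ have the expansion described by \eqref{hess}, and
\begin{equation}\label{finite}
\limsup_{s\to0}\frac{\nu\{|f_t-a|\leqslant s\}}{s}<\infty.
\end{equation}
Fix $p=(u,v)$. For $v'\neq v$, let $T(p')$ be the real number $t$ with $f_t(p')=f_t(p)$. Then
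\[\phi_J(\ell(p,t))=\frac12\int_{v'\in J}|v-v'|\,|t-T(p')|\,d\nu(p').\]
The second derivative of this function of $t$ is the image under $T$ of the measure $|v-v'|\,d\nu$ on $\{v'\in J\}$, provided $v\notin J$. The point $\ell(p,t)$ moves with velocity $(v,1)$, and $\langle\xi_{p'},(v,1)\rangle=v-v'$. By \eqref{hess}, the absolutely continuous part of this image therefore has density
\begin{equation}\label{radial}
\int_{v'\in J}(v-v')^2\,d\nu_{\ell(p,t)}(p')
\end{equation}
at almost every $t$ with $\ell(p,t)\in\mathcal R$.

Let $\rho_j$ be the image under $T$ of the restriction of $2^j\nu$ to $\{0<|v'-v|\leqslant2^{-j}\}$. Cover this range of $v'$ by countably many disjoint intervals $J$ as above, all contained in $\{0<|v'-v|<2^{1-j}\}$, such that $|v'-v|$ varies by a factor of at most $2$ on each of them. Dividing \eqref{radial} by $\inf_J|v'-v|$ and summing over $J$, we get
\[d_j(t)\leqslant4\,\nu_{\ell(p,t)}\{0<|v'-v|<2^{1-j}\}\longrightarrow0\]
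for almost every $t$ with $\ell(p,t)\in\mathcal R$. Moreover,
\[\rho_j([t-\varepsilon,t+\varepsilon])=2^j\nu(X_t(p,\varepsilon,2^{-j}))\leqslant2^j\nu\{|f_t-f_t(p)|\leqslant\varepsilon2^{-j}\},\]
so $D(t)<\infty$ for these $t$, by \eqref{finite}. Lemma 2.3 shows that $p$ is $t$-sparse for almost every $t$ with $\ell(p,t)\in\mathcal R$. Since $p$ was arbitrary, the assertion follows from Fubini's theorem and the identity defining the slices.

\medskip\noindent
\underline{Step 2}: \emph{the $t$-sparse points carry no atoms.}

Fix $t$ such that \eqref{slice} holds for $\nu$, and let $\delta>0$. The $t$-sparse points are covered by countably many Borel sets $B$ of the following kind. For some $r_0\leqslant1$, the coordinate $v$ varies by at most $r_0/2$ on $B$, and
\[\nu(X_t(p,\varepsilon,r))\leqslant\delta\varepsilon r\qquad(p\in B,\ \varepsilon,r\leqslant r_0).\]
We claim that, for every interval $I$,
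\begin{equation}\label{strip}
\nu(B\cap f_t^{-1}(I))\leqslant48\delta|I|.
\end{equation}
Fix $\varepsilon\leqslant r_0$, and for $p=(u,v)\in B$ put
\[h(p)=\sup\bigl\{|v'-v|:\ p'\in B,\ |f_t(p'-p)|\leqslant\tfrac\varepsilon4|v'-v|\bigr\}.\]
On the set where $h=0$, the coordinate $v$ is a Lipschitz function of $f_t$. Hence this set lies on a Lipschitz curve $\Lambda$, and $\nu(\Lambda)=0$.

Let $p\in B\setminus\Lambda$ and $h=h(p)>0$. Choose $q\in B$ with
\[\tfrac34h\leqslant|v(q)-v|\leqslant h,\qquad|f_t(q-p)|\leqslant\tfrac14\varepsilon h,\]
and let $I_p$ be the open interval with centre $f_t(p)$ and length $\varepsilon h/8$. Take $p'\in B\cap f_t^{-1}(I_p)$. By the definition of $h$ we have $|v'-v|\leqslant h$. If $|v'-v|\geqslant h/16$, then $p'\in X_t(p,\varepsilon,h)$. Otherwise $\frac{11}{16}h\leqslant|v'-v(q)|\leqslant2h$ and $|f_t(p'-q)|\leqslant\frac5{16}\varepsilon h$, so $p'\in X_t(q,\varepsilon,2h)$. Consequently
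\[\nu(B\cap f_t^{-1}(I_p))\leqslant3\delta\varepsilon h=24\delta|I_p|.\]
Let $B'$ be a compact subset of $(B\cap f_t^{-1}(I))\setminus\Lambda$. Then $f_t(B')$ is covered by finitely many intervals $I_p$ with $p\in B'$, no three of which have a common point. Thus $\nu(B')\leqslant48\delta(|I|+\varepsilon)$. Taking the supremum over $B'$ and letting $\varepsilon\to0$ proves \eqref{strip}.

By \eqref{slice} and \eqref{strip}, we have $\nu_{(a,t)}(B)\leqslant48\delta$ for almost every $a$. Together with Step 1, this shows that for almost every $\ell$ all atoms of $\nu_\ell$ have mass at most $48\delta$. It remains to let $\delta$ tend to $0$ along a sequence.$\square$

\section{Inequalities for $\tau(nK)$}

\noindent
From now on, $w_K(f)$ denotes the length of the interval $f(K)$, and
\[E(s)=\begin{cases}|s|,&|s|\leqslant1,\\ \frac12,&|s|>1.\end{cases}\]
We also allow the argument $z=\infty$ in $E(f(z))$, and give this expression the value $\frac12$.

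\subsection{Arbitrary convex bodies}

\noindent
Let $K$ be a convex body and $c=\liminf\tau(nK)/n$. This is finite, since $O(n)$ squares cover the boundary of $nK$. Let $n$ run through a sequence realizing the lower limit. After rescaling an optimal cover, we have points $p_1,\dotsc,p_N$, depending on $n$, such that every line meeting $K$ meets one of the squares $p_i+\frac1nQ$. Passing to a subsequence, we may assume that the measures
\[\mu_n=\frac1n\sum_{i=1}^N\delta_{p_i}\]
converge to a measure $\mu$ when tested against continuous functions vanishing at infinity. Its total mass is at most $c$.

\head{Lemma 3.1.1} \textit{For almost every line $\ell$ meeting the interior of $K$, the slice $\mu_\ell$ has total mass at least $2$, or has an atom of mass at least $1$.}

\head{Proof:} Choose $R$ such that $|u|+|v|\leqslant R$ on $K$. Let $\chi:\R^2\to[0,1]$ be continuous, equal to $1$ where $|u|\leqslant R+1+|v|$, and equal to $0$ where $|u|\geqslant R+2+|v|$. If a line $(a,t)$ meets both $K$ and $p+\frac1nQ$, then $\chi(p)=1$. For an invertible rational matrix $A$, put
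\[\kappa_A(p)=\frac{\chi(p)}{|A\xi_p|^2},\qquad\phi_A(\ell)=\frac12\int\kappa_A(p)|L_p(\ell)|\,d\mu(p),\]
and define $\phi_{A,n}$ in the same way from $\mu_n$. The integrand is continuous in $p$ and vanishes at infinity. So $\phi_{A,n}\to\phi_A$ pointwise, and hence locally uniformly, by convexity.

Let $\ell_0$ be a line meeting the interior of $K$, at which all the functions $\phi_A$ have the expansion described by \eqref{hess}. This excludes only a null set. Suppose that $\mu_{\ell_0}$ has mass less than $2$, and that all its atoms have mass less than $1$. Distinct points $p\in\ell_0$ have non-proportional vectors $\xi_p$. We may thus apply Lemma 2.1 to the image of $\mu_{\ell_0}$ under $p\mapsto\xi_p/|\xi_p|$, and obtain a matrix $A$.

Write $\ell=\ell_0+A^Tw$. As a function of $w$, $L_p$ has gradient $A\xi_p$, and the Hessian of $\phi_A$ at $w=0$ has eigenvalues less than some $\theta<1$. For a suitable linear function $\beta$, the function
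\[F(w)=\phi_A(\ell_0+A^Tw)+\beta(w)-\frac\theta2|w|^2\]
therefore has a strict local maximum at $0$. Choose $r>0$ such that $0$ is its only maximizer on the disc $|w|\leqslant2r$, and all points of this disc represent lines meeting $K$, with $|t|<1$.

Define $F_n$ by replacing $\phi_A$ with $\phi_{A,n}$, and let $w_n$ maximize $F_n$ on the same disc. Then $w_n\to0$. For large $n$, Lemma 2.2 applies at $w_n$ with $c_i=\kappa_A(p_i)/n$, and it applies to every $i$, because $|A\xi_p|$ is bounded away from $0$. For the line $\ell_n=\ell_0+A^Tw_n$ it gives
\[|L_{p_i}(\ell_n)|\geqslant\frac1{2\theta n}>\frac1{2n}\quad\text{whenever }\chi(p_i)=1.\]
So $\ell_n$ meets $K$ and misses every square $p_i+\frac1nQ$, which is impossible.$\square$

\head{Theorem 3.1.1} \textit{Let $K\subset\R^2$ be a convex body. There are a Borel measure $\mu$ on $\R^2$, of mass at most $\liminf\tau(nK)/n$, and a Borel map $z:\R^2\to\R^2\cup\{\infty\}$, such that
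\begin{equation}\label{general}
\int E\bigl(f(z(p))\bigr)\,d\mu(p)\geqslant w_K(f)
\end{equation}
for $f=f_t$ and $f=g_t$, for all $|t|<1$.}

\head{Proof:} Let $\mu$ be as above. Among the countable unions of Lipschitz curves, choose one of maximal $\mu$-measure, and decompose the restriction of $\mu$ to it with respect to the Hausdorff measure $\mathcal H^1$. We obtain disjoint Borel sets $\Gamma_0,\Gamma_1$ with the following properties:
\begin{itemize}
\item $\mathcal H^1(\Gamma_0)=0$;
\item $\Gamma_1$ is countably rectifiable, and $\mu=\vartheta\mathcal H^1$ on $\Gamma_1$, where $0<\vartheta<\infty$;
\item the restriction $\nu$ of $\mu$ to the complement of $\Gamma_0\cup\Gamma_1$ vanishes on every Lipschitz curve.
\end{itemize}
Let $e$ be a Borel field of unit vectors which is tangent to $\Gamma_1$ almost everywhere. Put $z=e/\vartheta$ on $\Gamma_1$, and $z=\infty$ elsewhere. The area formula ([AFP], chapter 2) states that, for Borel $\psi\geqslant0$,
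\begin{equation}\label{area}
\int_{\Gamma_1}\psi\,|f_t(z)|\,d\mu=\int\sum_{p\in\Gamma_1,\ f_t(p)=a}\psi(p)\,da.
\end{equation}

Fix $t$ such that \eqref{slice} holds, and the conclusions of Lemmata 2.4 and 3.1.1 hold for almost every $a$. Almost every $t$ qualifies. Let
\[S=\{p\in\Gamma_1:|f_t(z(p))|\leqslant1\}.\]
By \eqref{area},
\begin{equation}\label{first}
|f_t(S)|\leqslant\int_S|f_t(z)|\,d\mu.
\end{equation}
Formula \eqref{area} also disintegrates the restriction of $\mu$ to $\Gamma_1\setminus S$ along the lines $f_t=a$, giving each point $p$ the mass $1/|f_t(z(p))|<1$. By \eqref{slice} and the uniqueness of disintegration, for almost every $a$ all atoms of $\mu_{(a,t)}$ in $\Gamma_1\setminus S$ have mass less than $1$. Almost every line $f_t=a$ misses $\Gamma_0$, and by Lemma 2.4 its slice has no atoms outside $\Gamma_0\cup\Gamma_1$.

Hence, for almost every $a\in f_t(K)\setminus f_t(S)$, the slice $\mu_{(a,t)}$ has no atom of mass at least $1$. By Lemma 3.1.1 its total mass is at least $2$. As it is carried by the complement of $S$, inequality \eqref{slice} yields
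\[|f_t(K)\setminus f_t(S)|\leqslant\tfrac12\mu(\R^2\setminus S).\]
Adding this to \eqref{first}, we get \eqref{general} for $f=f_t$ and almost every $t$. The function $E$ is bounded and upper semicontinuous, and $w_K(f_t)$ is continuous in $t$. So Fatou's lemma extends the inequality to every $t$.

Finally, the interchange of $u$ and $v$ preserves $Q$, and the definitions of $\mu$ and $z$ do not distinguish between the two coordinates. The same argument therefore applies to $g_t$.$\square$

\medskip
The vector $z$ should be thought of as the step between consecutive squares along a curve. If $|f(z)|\leqslant1$, their projections under $f$ overlap, and each square accounts for a length $|f(z)|$. The theorem allows us to count any other square as a length $\frac12$.

\subsection{The case $K=Q$}

\noindent
We now average \eqref{general} over the directions, as one does in the classical lower bound for opaque sets [J]. Put $\eta=1/\sqrt3$, and let $\omega$ be the measure on $[-\eta,\eta]$ given by
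\[\omega=2\,dt+(1-\eta)^2\delta_0.\]
Its total mass is $(1+\eta)^2$.

\head{Theorem 3.2.1} \textit{We have
\[\liminf_{n\to\infty}\frac{\tau(n)}n\geqslant1+\frac1{\sqrt3}.\]}

\head{Proof:} Take $\mu$ and $z$ from Theorem 3.1.1, with $K=Q$. All the widths in \eqref{general} are equal to $1$. By Lemma 3.2.1 below, and trivially for $z=\infty$,
\[\int\bigl(E(f_t(z))+E(g_t(z))\bigr)\,d\omega(t)\leqslant(1+\eta)^2+1-\eta^2=2(1+\eta).\]
Integrating with respect to $\mu$ gives $2(1+\eta)^2\leqslant2(1+\eta)\mu(\R^2)$. Thus $\mu(\R^2)\geqslant1+\eta$.$\square$

\medskip
This proves \eqref{main}, once the following elementary inequality is checked.

\head{Lemma 3.2.1} \textit{Let $E_0=E-\frac12$. For all real $U,V$,
\[\Sigma:=\int\bigl(E_0(U+tV)+E_0(V+tU)\bigr)\,d\omega(t)\leqslant1-\eta^2=\tfrac23.\]}

\head{Proof:} By symmetry we may assume $U\geqslant V\geqslant0$. Suppose first that $U+\eta V\leqslant1$. Then all arguments of $E_0$ lie in $[-1,1]$, so $\Sigma$ is a convex function on the triangle with vertices
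\[(0,0),\qquad(1,0),\qquad\Bigl(\frac1{1+\eta},\frac1{1+\eta}\Bigr).\]
Its values at these points are $-(1+\eta)^2$, $2\eta^2$ and $1-\eta^2$, and none of them exceeds $\frac23$.

Now let $U+\eta V>1$, and put
\[\alpha=U-\eta V,\qquad\beta=V-\eta U,\qquad\gamma=V+\eta U,\qquad k=(1-\eta)^2.\]
The function $P(s)=s\max(1-|s|,0)$ satisfies $P'=-2E_0$ almost everywhere. Hence
\begin{equation}\label{sigma}
\Sigma=\frac{P(\alpha)}V+\frac{P(\beta)-P(\gamma)}U+k\bigl(E_0(U)+E_0(V)\bigr),
\end{equation}
where the first term is absent if $V=0$. Note that $\alpha>0$, $P(\gamma)\geqslant0$, and $E_0(s)\leqslant s-\frac12$ for $s\geqslant0$. For $V>0$ we will also use the identity
\begin{equation}\label{identity}
\frac{\alpha(1-\alpha)}V+\frac{\beta(1-\beta)}U+k(U+V-1)=1-\eta^2-(U+V-1)\frac{(U-V)^2}{UV},
\end{equation}
which is verified by expanding both sides. Since $\alpha\leqslant U$, the next three cases are exhaustive.

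\medskip\noindent
\underline{$\beta\geqslant0$ and $\alpha\leqslant1$}: Here $V>0$ and $0\leqslant\beta\leqslant\alpha\leqslant1$. By \eqref{sigma}, $\Sigma$ is at most the left side of \eqref{identity}. Since $U+V>1$, this is at most $1-\eta^2$.

\medskip\noindent
\underline{$U>1$, and $\alpha>1$ or $\beta<0$}: The last term of \eqref{sigma} is at most $k/2$. If $\alpha>1$, the first term vanishes and the second is at most $\frac14<\eta$. If $\beta<0$, the second term is not positive, and the first is at most $\eta$, because $P(\alpha)\leqslant\max(1-\alpha,0)\leqslant\eta V$. In both situations
\[\Sigma\leqslant\eta+\frac k2=\frac{1+\eta^2}2=\frac23.\]

\noindent
\underline{$U\leqslant1$ and $\beta<0$}: Here $V>0$ and $P(\beta)=\beta(1-\beta)+2\beta^2$. Also $U+V-1>(1-\eta)V$. By \eqref{sigma} and \eqref{identity}, it is enough to show that
\[2\beta^2\leqslant P(\gamma)+(1-\eta)(U-V)^2.\]
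Put $s=V/U$, so that $0<s<\eta$. If $s\geqslant\frac12$, this follows from
\[2(\eta-s)^2\leqslant2(\eta-\tfrac12)^2<(1-\eta)^3<(1-\eta)(1-s)^2.\]
If $s\leqslant\frac12$, we use $P(\gamma)\geqslant\gamma(U-\gamma)$. Since $3\eta^2=1$, we have
\[(s+\eta)(1-s-\eta)+(1-\eta)(1-s)^2-2(\eta-s)^2=s\bigl(4\eta-1-(2+\eta)s\bigr).\]
The right side is nonnegative, because $7\eta>4$.$\square$

\section{Continuous versions of the problem}\noindent
We finish with two continuous problems. The first explains the previous bound, and the second may govern the true value.

\subsection{Fractional covers}

\noindent
Suppose that we assign nonnegative weights to the lines, and bound the total weight of the lines meeting a single square. In the limit, such an argument uses only that the image of $\mu$ under each $f_t$ and $g_t$ dominates the Lebesgue measure on $[-\frac12,\frac12]$.

There is a measure of mass $4/3$ with this property. Distribute mass $\frac13$ uniformly on each diagonal of $Q$, and mass $\frac16$ uniformly on each side. For $0<t<1$, its image under $f_t$ has density
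\[\frac13+\frac2{3(1-t^2)}\quad\text{for }\frac t2<|a|<\frac12,\qquad\frac13+\frac1{3t}+\frac2{3(1+t)}\quad\text{for }|a|<\frac t2.\]
Both values are at least $1$, and the other directions follow by symmetry and continuity. So \eqref{main} also separates the problem from its fractional relaxation.

\subsection{Weighted segments}

\noindent
Call a finite family of segments $[p_j,q_j]$ with weights $c_j>0$ a \emph{screen} if it has the following property: for every linear functional $f$ with $w_Q(f)=1$, every line $f=a$ meeting $Q$ meets a segment with $|f(q_j-p_j)|\leqslant c_j$. Placing $\lceil c_jn\rceil+1$ equally spaced squares on $[np_j,nq_j]$, we see that
\[\limsup_{n\to\infty}\frac{\tau(n)}n\leqslant\sum_jc_j.\]
Theorem 3.1.1 goes part of the way towards a converse. We have not been able to answer the following question.

\head{Problem} \textit{Does $\tau(n)/n$ converge to the infimum of the total weights of screens?}

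\bigskip\noindent
\textbf{\underline{References}}

\medskip\noindent
[AFP] L. Ambrosio, N. Fusco, and D. Pallara, \textit{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\smallskip\noindent
[Bal] K. Ball, \textit{The plank problem for symmetric bodies}, Invent. Math. 104 (1991), 535--543.

\smallskip\noindent
[Ban] T. Bang, \textit{A solution of the ``plank problem''}, Proc. Amer. Math. Soc. 2 (1951), 990--993.

\smallskip\noindent
[Bar] F. Barthe, \textit{On a reverse form of the Brascamp--Lieb inequality}, Invent. Math. 134 (1998), 335--361.

\smallskip\noindent
[BF] I. B\'ar\'any and Z. F\"uredi, \textit{Covering all secants of a square}, Intuitive Geometry (Si\'ofok, 1985), Colloq. Math. Soc. J\'anos Bolyai 48, North-Holland, 1987, 19--27.

\smallskip\noindent
[DJP] A. Dumitrescu, M. Jiang, and J. Pach, \textit{Opaque sets}, Algorithmica 69 (2014), 315--334.

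\smallskip\noindent
[EG] L. C. Evans and R. F. Gariepy, \textit{Measure Theory and Fine Properties of Functions}, CRC Press, 1992.

\smallskip\noindent
[Fo] J. Forster, \textit{A linear lower bound on the unbounded error probabilistic communication complexity}, J. Comput. System Sci. 65 (2002), 612--625.

\smallskip\noindent
[FT] L. Fejes T\'oth, \textit{Remarks on a dual of Tarski's plank problem}, Mat. Lapok 25 (1974), 13--20.

\smallskip\noindent
[J] R. E. D. Jones, \textit{Opaque sets of degree $\alpha$}, Amer. Math. Monthly 71 (1964), 535--537.

\smallskip\noindent
[KW] W. Kern and A. Wanka, \textit{On a problem about covering lines by squares}, Discrete Comput. Geom. 5 (1990), 77--82.

\smallskip\noindent
[M] P. Mattila, \textit{Geometry of Sets and Measures in Euclidean Spaces}, Cambridge University Press, 1995.

\smallskip\noindent
[RS] T. Richardson and L. Shepp, \textit{The ``point'' goalie problem}, Discrete Comput. Geom. 30 (2003), 649--669.

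\smallskip\noindent
[T] E. Tasso, \textit{Rectifiability of a class of integralgeometric measures and applications}, preprint, 2022.

\smallskip\noindent
[V] P. Valtr, \textit{Unit squares intersecting all secants of a square}, Discrete Comput. Geom. 11 (1994), 235--239.

\end{document}
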